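\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Motivic relations on powers of the universal Jacobian]{On the motivic tautological relations of the universal Jacobian and its fibre powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin used the $\mathfrak{sl}_2$-action on the universal Jacobian $J\to\M_{g,1}$ to define a conjectural presentation of its tautological ring, and asked whether all tautological relations are of this motivic kind. We find the asymptotic dimension of Yin's ring in every Beauville level up to $(2-\varepsilon)g$. Its Gorenstein quotient turns out to be a vanishingly small part of it. For the fibre power $J^r$, we show that the motivic relations leave a large ring in all levels up to $(r+1-\varepsilon)g$. It follows that for $r\geq4$ and $g$ large, the cohomology of $J^r$ has tautological relations which are not motivic, and that these kill almost all of the motivic ring. For curves with a tangent vector the same holds from $r=3$ on.
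\end{abstract}
\maketitle

\section*{\bf Introduction}

\subsection*{\it Moduli side} --- Faber \cite{Fab99} conjectured that the tautological ring of $\M_g$ is Gorenstein. Pixton \cite{Pix26} has recently disproved this for $g=25$. The main question left is whether the known relations are all the relations. For $\M_{g,1}$, Yin \cite{Yin12} conjectured that every relation comes from the $\mathfrak{sl}_2$-action on the universal Jacobian $J$.

\subsection*{\it Jacobian side} --- Building on Polishchuk \cite{Pol05}, \cite{Pol07}, Yin defines a ring $\tilde{\T}$ which maps onto the tautological ring of $J$. Its relations are obtained from the monomials of weight greater than $2g$ by applying the lowering operator of $\mathfrak{sl}_2$. In \cite{Yin16} he calls these relations \emph{motivic} and asks whether there are any others. His computations show that the tautological ring of $J$ is Gorenstein for $g\leq7$, and single out $g=8$ as the first doubtful case.

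The construction applies equally to the fibre powers $J^r$ over $\M_{g,1}$. We impose the relations on all powers at once and allow them to be moved from one power to another. This gives rings $\tilde{\T}^{(r)}$ ({\it cf.}~Definition~\ref{def}). A subscript $j$ denotes the part of Beauville level $j$.

\subsection*{\it Main results} --- Fix $r\geq1$ and $\varepsilon>0$, let $g\to\infty$, and put
\[
\beta=\frac{r+1}{r+2},\qquad C_r=\frac{r+2}{r+1}\Big(\frac{(r+1)\zeta(r+2)}{2}\Big)^{1/(r+2)}.
\]

\smallskip\noindent
(i) Let $n_j$ be the number of monomials of level $j$ in Yin's generators other than the theta class. Uniformly for $j\leq(2-\varepsilon)g$ we have
\[
\dim\tilde{\T}_j=(1+o(1))\,(g-j/2)\,n_j
\]
({\it cf.}~Theorem~\ref{one}). In the levels $(1+\varepsilon)g\leq j\leq(2-\varepsilon)g$, almost all of $\tilde{\T}_j$ lies in the kernel of the socle pairing ({\it cf.}~Corollary~\ref{gor}).

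\smallskip\noindent
(ii) Uniformly for $\varepsilon g\leq j\leq(r+1-\varepsilon)g$ we have $\log\dim\tilde{\T}^{(r)}_j=(C_r+o(1))j^\beta$ ({\it cf.}~Theorem~\ref{size}).

\smallskip\noindent
(iii) For $r\geq4$ and all large $g$, the map $\tilde{\T}^{(r)}\to H^*(J^r)$ is not injective. The dimension of its image is a vanishingly small fraction of that of its source ({\it cf.}~Theorem~\ref{fail}).

\smallskip\noindent
(iv) Over the moduli space of curves with a non-zero tangent vector, the same holds for $r\geq3$ ({\it cf.}~Theorem~\ref{vec}).

\smallskip
These results fall short of deciding Yin's conjectures for $\M_{g,1}$ and for $J$ itself. Statements (i) and (ii) concern the presented rings, and (i) tells what his conjecture predicts for $J$. Statements (iii) and (iv) concern actual relations, and show that the principle behind the conjecture fails on a fixed power of $J$. They are proved in cohomology. We do not prove that the new relations hold in the Chow ring.

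\subsection*{\it Earlier work} --- Relations outside Pixton's conjectural system have recently been found. The example of \cite{OAI26} holds in the Chow ring and has genus $10^{60}$ and $3\binom{10^{60}}{3}$ markings. The example of \cite{CKPPPS26} is cohomological and lives on $\overline{\M}_{2,14}$. In (iii) the number of factors is four, independently of the genus, and new relations occur in codimension about $18g/5$. We do not compare our system with Pixton's.

Reading tautological classes as cohomology classes with symplectic coefficients goes back to Looijenga \cite{Loo96} and to Kawazumi and Morita \cite{KM96}; see also \cite{PTY21}. Our lower bound is a count of unknowns against equations in the manner of Cayley and Sylvester. It resembles the way Green and Griffiths \cite{GG80} produce jet differentials.

\subsection*{\it Notation and conventions} --- We work over $\mathbb{C}$, with $\Q$-coefficients and $g\geq2$. Write $S=\M_{g,1}$, let $p\colon C\to S$ be the universal curve with its section $x_0$, and let $\iota\colon C\to J$ be the embedding defined by $x_0$. Let $K$ be the relative canonical class, $\psi=x_0^*K$, and $H=R^1p_*\Q$. We use $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$.

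\section{\bf Tautological classes on the fibre powers}

\noindent We extend Yin's generators and his differential operator to $J^r$, and define the motivic relations.

\subsection{\it Weight and level} --- Let $\Lambda=\bigwedge(H_1\oplus\dots\oplus H_r)$, where each $H_a$ is a copy of $H$. Multiplication by integers on the factors of $J^r$ splits the Leray spectral sequence multiplicatively ({\it cf.}~\cite{DM91}):
\[
H^*(J^r)=H^*(S,\Lambda)=\bigoplus_{i_1,\dots,i_r,\,j}H^j\Big(S,\ \textstyle\bigwedge^{i_1}H\otimes\dots\otimes\bigwedge^{i_r}H\Big).
\]
We call $(i_1,\dots,i_r)$ the \emph{weight}, $i_a$ the \emph{$a$-weight}, and $j$ the \emph{level}. The same decomposition holds after any base change. Every linear map $\Q^r\to\Q^{r'}$ induces a ring homomorphism $H^*(J^r)\to H^*(J^{r'})$.

\subsection{\it Generators} --- Let $\ell$ be the rigidified Poincar\'e class on $J\times_SJ$, and let $\ell_a$ be its pull-back to $C\times_SJ^r$ by $\iota$ and the $a$-th projection. Put $\eta=K/2+[x_0]+\psi/2$. Then $x_0^*\ell_a=x_0^*\eta=0$. On $C\times_SC$ we have
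\begin{equation}\label{poinc}
-(\iota,\iota)^*\ell=[x_0]_1+[x_0]_2+\psi-\Delta,
\end{equation}
and this class restricts to $2\eta$ on the diagonal.

For $u\in\Q[\ell_1,\dots,\ell_r,\eta]$, write $\br{u}$ for the push-forward of $u$ to $J^r$. The class $\br{\ell^\alpha\eta^k}$ has weight $\alpha\in\mathbb{N}^r$ and level $|\alpha|+2k-2$. We have
\begin{equation}\label{conv}
\br{1}=\br{\ell_a}=0,\qquad\br{\eta}=g.
\end{equation}
Let $\A^{(r)}$ be the polynomial ring on a symbol $\psi$, of weight $0$ and level $2$, and on the symbols $\br{\ell^\alpha\eta^k}$ not occurring in (\ref{conv}). We define $\br{u}\in\A^{(r)}$ for all $u$ by linearity and (\ref{conv}). The generators of level $0$ are the $\br{\ell_a\ell_b}$. All the others have positive level.

There is an evaluation map $\Phi\colon\A^{(r)}\to H^*(J^r)$. For $r=1$, the class $\br{\ell^i\eta^k}/i!$ is Yin's $p_{i,\,i+2k-2}$.

Let $f_{ab}$ be the operator on $\Lambda$ which contracts an index of $H_a$ against an index of $H_b$ by the symplectic form. We normalize these operators so that $f_{ab}$ is the polarization of $f_a:=f_{aa}$, and so that
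\begin{equation}\label{triple}
e_a=\tfrac12\br{\ell_a^2}\cdot,\qquad f_a,\qquad h_a=i_a-g
\end{equation}
is the Lefschetz $\mathfrak{sl}_2$-triple of the $a$-th factor.

\subsection{\it Proposition}\label{contr} --- {\it Write $\partial_a=\partial/\partial\ell_a$. Let $D_{ab}$ be the $\Q[\psi]$-linear operator on $\A^{(r)}$ which sends a product of generators $\br{u_1}\cdots\br{u_n}$ to
\[
\sum_m\br{\eta\,\partial_a\partial_bu_m}\prod_{q\neq m}\br{u_q}
+\frac12\sum_{m\neq m'}\Big(\psi\br{\partial_au_m}\br{\partial_bu_{m'}}-\br{\partial_au_m\,\partial_bu_{m'}}\Big)\prod_{q\neq m,m'}\br{u_q}.
\]
Then $\Phi\circ D_{ab}=f_{ab}\circ\Phi$.}

\medskip
For $r=1$ this is the operator $\mathcal{D}$ of \cite{Yin12}.

\begin{proof}
The product is the push-forward of $\prod_mu_m$ from $C^n\times_SJ^r$, where $u_m$ is placed on the $m$-th factor of $C^n$. The operator $f_{ab}$ commutes with this push-forward and is linear over $H^*(C^n)$. On $\Lambda$ it is a sum of composites of two interior products, and the classes $\ell_a^{(m)}\in H^1(C^n,H_a)$ are linear in the generators of $\Lambda$. Hence on polynomials in these classes it acts as
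\[
\frac12\sum_{m,m'}c_{mm'}\,\frac{\partial}{\partial\ell_a^{(m)}}\frac{\partial}{\partial\ell_b^{(m')}}.
\]
Here $c_{mm'}\in H^2(C^n)$ is the symplectic contraction of $\ell^{(m)}$ with $\ell^{(m')}$. Up to a universal constant, this is the pull-back of (\ref{poinc}) by the projections $m$ and $m'$. The constant is $1$, because $f_a\br{\ell_a^2/2}=g=\br{\eta}$.

The terms with $m=m'$ give the first sum. For $m\neq m'$, the terms $\psi$ and $-\Delta$ of (\ref{poinc}) give the second sum. The remaining terms contain a factor $x_0^*(\partial_au_m)$ or $x_0^*(\partial_bu_{m'})$. Such a factor vanishes unless $u_m=\ell_a$ or $u_{m'}=\ell_b$, and these do not define generators.
\end{proof}

A linear substitution of the variables $\ell_a$ induces a ring homomorphism $\A^{(r)}\to\A^{(r')}$ compatible with $\Phi$.

\subsection{\it Definition}\label{def} --- Let $(I^{(r)})_{r\geq1}$ be the smallest family of ideals $I^{(r)}\subset\A^{(r)}$ which

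\smallskip\noindent
(a) contains every monomial whose $a$-weight exceeds $2g$ for some $a$;

\noindent
(b) is stable under all the $D_{ab}$;

\noindent
(c) is stable under all linear substitutions $\A^{(r)}\to\A^{(r')}$.

\smallskip\noindent
Its elements are the \emph{motivic relations}. We put $\tilde{\T}^{(r)}=\A^{(r)}/I^{(r)}$.

\medskip
The ring $\tilde{\T}^{(r)}$ is graded by weight and level, and $\Phi$ factors through it. Up to a constant, push-forward along the $a$-th factor is $D_{aa}^g$ followed by $\ell_a\mapsto0$. So the motivic relations on $J^r$ include everything obtained by pushing forward from higher powers. They are also stable under the Fourier transforms, which are built from the $e_a$ and $f_a$.

In levels $j\leq2g-2$, Yin's ring $\tilde{\T}$ is the quotient of $\A^{(1)}$ by the ideal generated by the elements $D_{11}^\nu(x)$, for $\nu\geq0$ and $x$ as in (a). In those levels it therefore surjects onto $\tilde{\T}^{(1)}$.

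The ring $\A^{(r)}$ does not depend on $g$, and the matrix entries of $D_{ab}$ are polynomials in $g$. This lets us verify formal identities in large genus.

\subsection{\it Lemma}\label{transfer} --- {\it Let $z(g)\in\A^{(r)}$ depend polynomially on $g$. If $\Phi(z(g))=0$ in genus $g$ for all large $g$, then $z(g)=0$ for all $g$. In particular, the operators $e_a$, $D_{aa}$ and $h_a$ form an $\mathfrak{sl}_2$-triple on $\A^{(r)}$.}

\begin{proof}
It suffices to show that $\Phi$ is injective in any fixed weight and level once $g$ is large.

Let $\Gamma_g^1$ be the mapping class group of a surface with one boundary component. It is the fundamental group of the circle bundle over $S$ with Euler class $\psi$. Kawazumi \cite{Kaw08} proved the following: in a range of degrees growing with $g$, the module $H^*(\Gamma_g^1,H^{\otimes n})$ is free over $H^*(\Gamma_g^1)$, with a basis consisting of the products $\prod_Bp_*\big(K^{k_B}\prod_{s\in B}\ell_s\big)$. Here $B$ runs over the blocks of a partition of $\{1,\dots,n\}$, with $k_B\geq0$, and $k_B\geq1$ if $|B|=1$. Moreover the $\kappa$-classes are stably algebraically independent \cite{Mil86}, \cite{Mor87}.

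When $\psi=0$, each generator $\br{\ell^\alpha\eta^k}$ equals $2^{-k}\br{\ell^\alpha K^k}$. Passing from tensor powers to exterior powers, we see that $\A^{(r)}/(\psi)\to H^*(\Gamma_g^1,\Lambda)$ is stably injective.

By Kawazumi's theorem and Harer stability \cite{Har85}, every stable class on $\Gamma_g^1$ comes from $S$. The Gysin sequence then shows that multiplication by $\psi$ is stably injective on $H^*(S,\Lambda)$. The two injectivity statements together give the claim.
\end{proof}

\section{\bf Integrable linear forms}

\noindent To bound $\tilde{\T}^{(r)}$ from below we construct linear forms on it. A few explicit equations turn out to force a form to kill every motivic relation.

\subsection{\it Definition} --- A linear form $\varphi$ on $\A^{(r)}$ is \emph{integrable} if it is supported in finitely many weights and levels, and if $\varphi\circ D_{aa}^N=0$ for all $a$ and all large $N$.

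\medskip
The homogeneous components of an integrable form are integrable.

Let $E_d\subset\mathrm{End}(\Lambda)$ be the local system spanned by the composites of at most $d$ operators, each of which is an exterior or an interior product with a vector. A homogeneous operator $T$ on $\A^{(r)}$, polynomial in $g$, has \emph{order at most $d$} if for every $g$ it is compatible, via $\Phi$, with the cup product by a class in $H^*(S,E_d)$.

Multiplication by a monomial has order at most the total weight of the monomial. The operators $D_{ab}$ have order at most $2$, and so do the derivations induced by $\ell_a\partial_b$.

\subsection{\it Lemma}\label{order} --- {\it Let $\varphi$ be integrable.}

\smallskip\noindent
(i) {\it If $T$ has finite order, then $\varphi\circ T$ is integrable.}

\smallskip\noindent
(ii) {\it The form $\varphi$ vanishes in $a$-weight greater than $2g$, for every $a$.}

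\begin{proof}
The commutator of $f_a$ with an exterior product is an interior product or zero, and $f_a$ commutes with interior products. Hence $(\mathrm{ad}\,f_a)^{d+1}$ kills $E_d$. If $T$ has order at most $d$, Lemma~\ref{transfer} gives $(\mathrm{ad}\,D_{aa})^{d+1}T=0$. Therefore
\[
TD_{aa}^N=\sum_{k=0}^{d}(-1)^k\binom Nk D_{aa}^{N-k}\,(\mathrm{ad}\,D_{aa})^k(T)
\]
for $N\geq d$, which proves (i).

For (ii), let $\varphi\neq0$ be homogeneous of $a$-weight $i$. It is killed by a power of $D_{aa}$. It is also killed by a power of $e_a$, since weights are non-negative. So it generates a finite-dimensional $\mathfrak{sl}_2$-submodule of the graded dual of $\A^{(r)}$. By the symmetry of weights, this submodule contains a non-zero form of $a$-weight $2g-i$. Thus $i\leq2g$.
\end{proof}

The next lemma shows that higher powers of $J$ impose no further conditions.

\subsection{\it Lemma}\label{extend} --- {\it Let $r\geq1$, and let $s\colon\A^{(r+1)}\to\A^{(r)}$ be the substitution which sends an additional variable $\ell_0$ to zero. If $\varphi$ is integrable, then so is $\varphi\circ s$.}

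\begin{proof}
The conditions for $a\neq0$ are clear. It remains to show that $\varphi(D_{00}^mX)=0$ whenever $m\geq g+1$ and $X\in\A^{(r+1)}$ is a monomial of $0$-weight $2m$.

Define an operator $\hat X$ on $\A^{(r)}$ as follows. Given $z$, let $z'$ be obtained by renaming $\ell_1$ as a new variable $\ell_{1'}$. The element $D_{01'}^{2m}(Xz')$ does not involve $\ell_0$. Let $\hat X(z)$ be its image under $\ell_{1'}\mapsto\ell_1$.

In cohomology, $X$ has coefficients in $\bigwedge^{2m}H_0\otimes\Lambda$. Up to a constant, $\hat X$ is the cup product with $X$, where the first factor acts by $2m$ interior products on $\bigwedge H_1$ and the second factor then acts by exterior product. So $\hat X$ has finite order.

Pairing an element of $\bigwedge^{2m}H$ with the $m$-th power of the symplectic form gives the same result as contracting it with itself $m$ times, up to a non-zero constant depending only on $m$. Indeed both are multiples of the Pfaffian. By Lemma~\ref{transfer},
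\[
\hat X\big(\br{\ell_1^2}^m\big)=c_m\,D_{00}^m(X),\qquad c_m\neq0.
\]
By Lemma~\ref{order}, the form $\varphi\circ\hat X$ is integrable, and it kills $\br{\ell_1^2}^m$ because $2m>2g$.
\end{proof}

\subsection{\it Proposition}\label{kills} --- {\it Every integrable form on $\A^{(r)}$ vanishes on $I^{(r)}$.}

\begin{proof}
Let $Z^{(r)}$ be the common kernel of the integrable forms. By Lemma~\ref{order}, it is an ideal satisfying (a) and (b) of Definition~\ref{def}.

For (c), we check that integrability is preserved by composition with a linear substitution. Every substitution is a composite of maps of three kinds: adding variables, changing variables invertibly, and sending variables to zero. The first kind is clear, and the third is Lemma~\ref{extend}. The second kind is generated by diagonal scalings and by the maps $\exp(t\ell_a\partial_b)$ with $a\neq b$. Scalings act on each homogeneous component by a scalar. The form $\varphi\circ\exp(t\ell_a\partial_b)$ is a finite linear combination of the forms $\varphi\circ(\ell_a\partial_b)^k$, which are integrable by Lemma~\ref{order}.

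Hence $I^{(r)}\subset Z^{(r)}$ by minimality.
\end{proof}

We now bound the number of equations that integrability imposes.

\subsection{\it Lemma}\label{count} --- {\it Let $V=\bigoplus_{t\geq0}V_t$ be an $\mathfrak{sl}_2$-module with finite-dimensional pieces, where $h$ acts on $V_t$ by $t-g$. Put $b_t=\dim(V_t/eV_{t-2})$. If $0\leq i\leq g$ and $i+2N>2g$, then}
\[
\mathrm{rank}\big(f^N\colon V_{i+2N}\to V_i\big)\leq\sum_{t\geq g+2}b_t.
\]

\begin{proof}
Call $u\in V_t$ primitive if $fu=0$. For such $u$ we have
\begin{equation}\label{prim}
fe^ku=k(g+1-t-k)\,e^{k-1}u.
\end{equation}
For $t\leq g+1$, the space $V_t$ is spanned by vectors $e^ku$ with $u$ primitive. Indeed, if this holds for $V_{t-2}$, then (\ref{prim}) shows that $fe$ is invertible on $V_{t-2}$, and so $V_t=eV_{t-2}+\ker f$.

Consequently $V_{i+2N}$ is spanned by at most $\sum_{t\geq g+2}b_t$ vectors together with vectors $e^ku$, where $u\in V_t$ is primitive, $t\leq g+1$ and $t+2k=i+2N$. For these vectors we have
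\[
k-N<g+1-t\leq k.
\]
The first inequality follows from $i+t\leq2g+1$, and the second from $t+2k\geq2g+1$. So one of the $N$ coefficients obtained by iterating (\ref{prim}) is zero, and $f^Ne^ku=0$.
\end{proof}

\section{\bf The size of the motivic rings}

\noindent A generator $\br{\ell^\alpha\eta^k}$ of large level shares its level among the $r+1$ quantities $\alpha_1,\dots,\alpha_r$ and $2k$. A typical monomial of level $j$ should therefore have all its weights close to $j/(r+1)$. While this number stays below $g$, the equations of Lemma~\ref{count} are rare. We make this precise.

Call a monomial \emph{reduced} if all its factors have positive level. Let $n_j$ be the number of reduced monomials of level $j$ in $\A^{(r)}$. Each weight $w_a$ of such a monomial is at most $3j$.

\subsection{\it Lemma}\label{conc} --- (i) {\it We have $\log n_j=(C_r+o(1))j^\beta$ as $j\to\infty$.}

\smallskip\noindent
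(ii) {\it For every $\delta>0$ there is $c>0$ such that, for large $j$, all but at most $n_j\exp(-cj^\beta)$ reduced monomials of level $j$ satisfy}
\begin{equation}\label{typ}
\Big|w_a-\frac{j}{r+1}\Big|\leq\delta j\quad\text{for all }a.
\end{equation}
{\it Both statements remain true if only monomials without $\psi$ are counted.}

\begin{proof}
Fix $a$. For $|s|\leq1/6$ put $\mu=1+s/(r+1)$. To a generator $x$ of level $m\geq1$ and $a$-weight $w$ attach the number $\lambda(x)=\mu m-sw$. Since $w\leq3m$, we have $\lambda(x)\geq m/2$. For $t>0$ put
\[
P(t,s)=\prod_x\big(1-e^{-t\lambda(x)}\big)^{-1},\qquad
\log P(t,s)=\sum_{n\geq1}\frac1n\sum_xe^{-nt\lambda(x)}.
\]
Up to finitely many terms, the inner sum is a product of $r+1$ geometric series, in $\alpha_1,\dots,\alpha_r$ and $k$. As $t\to0$ it is asymptotic to $(nt)^{-r-1}/\big(2\mu^r(\mu-s)\big)$. There are $O(m^r)$ generators of level $m$, so it is also $O\big((nt)^{-r-1}\big)$ uniformly in $n$ and $t$. By dominated convergence,
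\[
\log P(t,s)\sim A(s)\,t^{-r-1},\qquad A(s)=\frac{\zeta(r+2)}{2\mu^r(\mu-s)}.
\]
Omitting the generator $\psi$ does not change this. Note that $A'(0)=0$.

We use Kohlbecker's Tauberian theorem \cite{Koh58}: if $a_j\geq0$ and $\log\sum_ja_je^{-tj}\sim At^{-\rho}$ as $t\to0$, then $\log\sum_{i\leq j}a_i\sim\min_{t>0}(At^{-\rho}+tj)$. We apply it to $P(t,0)=\sum_jn_je^{-tj}$. The minimum is attained at $t=t_0j^{-1/(r+2)}$, where $t_0^{r+2}=(r+1)A(0)$, and it equals $C_rj^\beta$. The sequence $n_j$ is non-decreasing, because there is a generator of level $1$. This proves (i).

For $s>0$, the number of reduced monomials of level $j$ with $\pm\big(w_a-j/(r+1)\big)>\delta j$ is at most $P(t,\pm s)\,e^{tj-ts\delta j}$. For the above value of $t$, the logarithm of this bound is
\[
\Big(C_r+\big(A(\pm s)-A(0)\big)t_0^{-r-1}-t_0s\delta+o(1)\Big)j^\beta.
\]
Since $A(\pm s)-A(0)=O(s^2)$, the constant is smaller than $C_r$ for small $s$. Together with (i), this proves (ii).
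\end{proof}

\subsection{\it Theorem}\label{size} --- {\it Fix $r\geq1$ and $\varepsilon>0$. As $g\to\infty$, uniformly for $\varepsilon g\leq j\leq(r+1-\varepsilon)g$, we have
\[
\log\dim\tilde{\T}^{(r)}_j=(C_r+o(1))\,j^\beta.
\]
The same holds for $\tilde{\T}^{(r)}/(\psi)$.}

\begin{proof}
In a monomial which survives in $\tilde{\T}^{(r)}$, each $\br{\ell_a\ell_b}$ has exponent at most $2g$. So for every $j$,
\begin{equation}\label{upper}
\dim\tilde{\T}^{(r)}_j\leq(2g+1)^{r(r+1)/2}\,n_j.
\end{equation}
This gives the upper bound.

For the lower bound we work modulo $\psi$, which commutes with all the operators. In the rest of the proof $n_j$ counts monomials without $\psi$. Choose $\delta>0$ with $2r(r+1)^2\delta<\varepsilon$, so that
\begin{equation}\label{room}
\frac{j}{r+1}+2r\delta j<g.
\end{equation}
By Lemma~\ref{conc}, for large $g$ there is a weight $\gamma=(\gamma_1,\dots,\gamma_r)$ satisfying (\ref{typ}) which is the weight of at least $n_j/\big(2(3j+1)^r\big)$ reduced monomials of level $j$. By (\ref{room}), every $\gamma_a$ is at most $g$. Let $W$ be the part of $\A^{(r)}/(\psi)$ of weight $\gamma$ and level $j$.

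Fix $a$. Let $V$ be the part of $\A^{(r)}/(\psi)$ of level $j$ and of $b$-weight $\gamma_b$ for all $b\neq a$. It is a module over the $a$-th copy of $\mathfrak{sl}_2$, graded by the $a$-weight. By Lemma~\ref{count}, the condition $\varphi\circ D_{aa}^{g+1}=0$ imposes at most $B_a$ linear equations on $\varphi\in W^\vee$. Here $B_a$ is the number of monomials in $V$ which have $a$-weight at least $g+2$ and are not divisible by $\br{\ell_a^2}$.

Write such a monomial as $x'x''$, with $x'$ of level $0$ and $x''$ reduced of weight $w$. Every factor of $x'$ has positive $b$-weight for some $b\neq a$, and $a$-weight at most $1$. So there are only $g^{O(1)}$ possibilities for $x'$, and the $a$-weight of $x'$ is at most $\sum_{b\neq a}(\gamma_b-w_b)$. If $w$ satisfied (\ref{typ}), then the $a$-weight of $x'x''$ would be at most
\[
\frac{j}{r+1}+\delta j+2(r-1)\delta j<g,
\]
which is impossible. So $w$ violates (\ref{typ}), and Lemma~\ref{conc} gives $B_a\leq g^{O(1)}n_j\exp(-cj^\beta)$.

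The integrable forms in $W^\vee$ therefore span a space of dimension at least
\[
n_j\Big(\frac{1}{2(3j+1)^r}-g^{O(1)}\exp(-cj^\beta)\Big).
\]
As $j\geq\varepsilon g$, the second term is negligible. By Proposition~\ref{kills}, all these forms descend to $\tilde{\T}^{(r)}/(\psi)$.
\end{proof}

For $r=1$ the same count gives the dimension itself, up to a factor tending to $1$.

\subsection{\it Theorem}\label{one} --- {\it Let $r=1$ and fix $\varepsilon>0$. As $g\to\infty$, uniformly for $0\leq j\leq(2-\varepsilon)g$, Yin's ring satisfies
\[
\dim\tilde{\T}_j=(1+o(1))\,(g-j/2)\,n_j.
\]
Here $\log n_j\sim\frac32\zeta(3)^{1/3}j^{2/3}$ as $j\to\infty$.}

\begin{proof}
Let $b_t$ be the number of reduced monomials of level $j$ and weight $t$. Put
\[
U=\sum_{t\leq g}(g+1-t)\,b_t,\qquad B=\sum_{t\geq g+2}b_t.
\]
The space $\tilde{\T}_j$ is a finite-dimensional $\mathfrak{sl}_2$-module \cite{Yin12}. In weight $t$, its cokernel under $e$ has dimension at most $b_t$. So it has at most $b_t$ irreducible summands of dimension $g+1-t$, and $\dim\tilde{\T}_j\leq U$.

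Conversely, let $i\leq g$. By Lemma~\ref{count} and Proposition~\ref{kills}, the part of $\tilde{\T}_j$ of weight $i$ has dimension at least $b_i+b_{i-2}+\cdots-B$. The part of weight $2g-i$ has the same dimension. Summing over the weights gives
\[
U-(2g+1)B\leq\dim\tilde{\T}_j\leq U.
\]
If $j\leq g/3$ then $B=0$. Otherwise Lemma~\ref{conc} gives $B=o(n_j)$, since $j/2\leq(1-\varepsilon/2)g$.

Finally, all but $o(n_j)$ of the reduced monomials have weight $j/2+o(g)$. This follows from Lemma~\ref{conc} if $j\geq\sqrt g$, and from the bound $t\leq3j$ otherwise. Hence $U=\big(g-j/2+o(g)\big)n_j$.
\end{proof}

The tautological classes on $J$ of weight $2g$ and level $2g-2$ form the group $\mathcal{R}^{g-1}(\M_{g,1})\simeq\Q$ ({\it cf.}~\cite{Yin12}). Multiplication into this group is the \emph{socle pairing} between the levels $j$ and $2g-2-j$. Let $\mathcal{G}$ be the quotient of $\tilde{\T}$ by the kernel of this pairing.

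\subsection{\it Corollary}\label{gor} --- {\it Uniformly for $(1+\varepsilon)g\leq j\leq(2-\varepsilon)g$, the ratio $\dim\mathcal{G}_j/\dim\tilde{\T}_j$ tends to zero. Moreover}
\[
\log\dim\mathcal{G}\leq(C_1+o(1))\,g^{2/3},\qquad\log\dim\tilde{\T}\geq(C_1-o(1))\,(2g)^{2/3}.
\]

\begin{proof}
We have $\dim\mathcal{G}_j=\dim\mathcal{G}_{2g-2-j}\leq(g+1)\min(n_j,n_{2g-2-j})$. Compare this with Theorem~\ref{one}, and let $\varepsilon\to0$ for the last inequality.
\end{proof}

Thus for large $g$, Yin's conjecture for $J$ and the Gorenstein property disagree about almost the whole ring.

\section{\bf Relations which are not motivic}

\noindent By Theorem~\ref{size}, the motivic ring reaches higher and higher levels as $r$ grows. The cohomology of the moduli space does not.

\subsection{\it Theorem}\label{fail} --- {\it Let $r\geq4$ and $0<\varepsilon<1$. For all large $g$ and all $j$ with
\[
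4g-2\leq j\leq(r+1-\varepsilon)g,
\]
the space $\tilde{\T}^{(r)}_j$ is non-zero and maps to zero in $H^*(J^r)$. Moreover
\[
\log\dim\Phi\big(\tilde{\T}^{(r)}\big)\leq(C_r+o(1))\,(4g)^\beta,\qquad
\log\dim\tilde{\T}^{(r)}\geq(C_r-o(1))\,\big((r+1)g\big)^\beta.
\]}

\begin{proof}
By Harer \cite{Har86}, the mapping class group of a once-punctured surface of genus $g$ has virtual cohomological dimension $4g-3$. So $H^j(S,\Lambda)=0$ for $j\geq4g-2$. The bound on the image now follows from (\ref{upper}) and Lemma~\ref{conc}. The non-vanishing and the lower bound follow from Theorem~\ref{size}, the latter by letting $\varepsilon\to0$.
\end{proof}

For $r=4$ and $j=4g-2$, the proof of Theorem~\ref{size} produces such relations with all four weights equal to $(4/5+o(1))g$. Their codimension is $(18/5+o(1))g$.

\subsection{\it Curves with a tangent vector} --- Let $S'\to S$ be the bundle of non-zero tangent vectors at the marked point, and let $J'$ be the pull-back of $J$ to $S'$. The class $\psi$ vanishes on $S'$, so we obtain a map
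\[
\Phi'\colon\tilde{\T}^{(r)}/(\psi)\to H^*(J'^{\,r})=H^*(\Gamma_g^1,\Lambda).
\]
Here the hard Lefschetz theorem gives a better bound than the cohomological dimension.

\subsection{\it Theorem}\label{vec} --- {\it Let $r\geq3$ and $0<\varepsilon<1$. For all large $g$ and all $j$ with $3g-1\leq j\leq(r+1-\varepsilon)g$, the part of $\tilde{\T}^{(r)}/(\psi)$ of level $j$ is non-zero and is killed by $\Phi'$. The estimates of Theorem~\ref{fail} hold for $\Phi'$, with $3g$ in place of $4g$.}

\begin{proof}
In view of Theorem~\ref{size} and (\ref{upper}), it suffices to show that every tautological class $z\in H^j(S,V)$ with $j>3g-2$ is divisible by $\psi$ in $H^*(S,V)$. Here $V=\bigotimes_a\bigwedge^{i_a}H$ is a polarizable variation of Hodge structure of weight $w=\sum_ai_a$. By transfer, we may replace $S$ by a finite \'etale cover which is a smooth variety.

The class $\psi$ is nef on $\overline{\M}_{g,1}$, and every subvariety on which it is not big lies in the boundary \cite{Kee99}. The augmented base locus of a nef class is the union of the subvarieties on which it is not big \cite{Bir17}. Hence $\psi$ is ample on $S$. Choose a projective compactification $X$ of $S$ with an ample class $L$ which restricts to a positive multiple of $\psi$.

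Since $z$ is the class of an algebraic cycle, it lies in the lowest weight part $W_{j+w}H^j(S,V)$. This part is the image of $I\!H^j(X,V)$ \cite{PS12}. As $j>\dim X$, the hard Lefschetz theorem \cite{Sai88} gives $I\!H^j(X,V)=L\cdot I\!H^{j-2}(X,V)$. Restricting to $S$ proves the claim.
\end{proof}

\subsection{\it Final remarks} --- The count runs out at level $(r+1)g$. For $r=1$ this is, to first order, the level of Faber's socle. For $r=2$ it is the dimension of $\M_{g,1}$, and for $r=3$ it is the virtual cohomological dimension. So the arguments above leave room for the motivic relations to be complete on $J$, $J^2$ and $J^3$, and, with a tangent vector, on $J'$ and $J'^{\,2}$.

For $J$ itself, Corollary~\ref{gor} shows what a proof of Yin's conjecture would have to do. Almost all the classes that it must prove non-zero lie above the middle level, where the socle pairing cannot detect them.

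\begin{thebibliography}{CKPPPS26}

\bibitem[Bir17]{Bir17} C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. 368 (2017).

\bibitem[CKPPPS26]{CKPPPS26} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton and J.~Schmitt, \emph{A new tautological relation on $\overline{\M}_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem[DM91]{DM91} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).

\bibitem[Fab99]{Fab99} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[GG80]{GG80} M.~Green and P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, in The Chern Symposium 1979, Springer, 1980.

\bibitem[Har85]{Har85} J.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985).

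\bibitem[Har86]{Har86} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem[Kaw08]{Kaw08} N.~Kawazumi, \emph{On the stable cohomology algebra of extended mapping class groups for surfaces}, Adv. Stud. Pure Math. 52 (2008).

\bibitem[KM96]{KM96} N.~Kawazumi and S.~Morita, \emph{The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes}, Math. Res. Lett. 3 (1996).

\bibitem[Kee99]{Kee99} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem[Koh58]{Koh58} E.~Kohlbecker, \emph{Weak asymptotic properties of partitions}, Trans. Amer. Math. Soc. 88 (1958).

\bibitem[Loo96]{Loo96} E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996).

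\bibitem[Mil86]{Mil86} E.~Miller, \emph{The homology of the mapping class group}, J. Differential Geom. 24 (1986).

\bibitem[Mor87]{Mor87} S.~Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. 90 (1987).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A high-arity counterexample to Pixton completeness in Chow}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[PS12]{PS12} C.~Peters and M.~Saito, \emph{Lowest weights in cohomology of variations of Hodge structure}, Nagoya Math. J. 206 (2012).

\bibitem[PTY21]{PTY21} D.~Petersen, M.~Tavakol and Q.~Yin, \emph{Tautological classes with twisted coefficients}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[Pix26]{Pix26} A.~Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[Pol05]{Pol05} A.~Polishchuk, \emph{Universal algebraic equivalences between tautological cycles on Jacobians of curves}, Math. Z. 251 (2005).

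\bibitem[Pol07]{Pol07} A.~Polishchuk, \emph{Lie symmetries of the Chow group of a Jacobian and the tautological subring}, J. Algebraic Geom. 16 (2007).

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[Yin12]{Yin12} Q.~Yin, \emph{On the tautological rings of $\M_{g,1}$ and its universal Jacobian}, with an appendix by L.~Ma, arXiv:1206.3783.

\bibitem[Yin16]{Yin16} Q.~Yin, \emph{Cycles on curves and Jacobians: a tale of two tautological rings}, Algebr. Geom. 3 (2016); arXiv:1407.2216.

\end{thebibliography}

\end{document}
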